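# Gromov–Witten cycles of zero loci in Grassmannians and the tautological ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulik and Ranganathan proved that complete intersections in products of projective spaces have tautological Gromov–Witten (GW) cycles. We extend this to zero loci of vector bundles of higher rank on products of Grassmannians. The bundle may have any number of summands, each a tensor product of two twisted universal bundles or the symmetric or exterior square of one. The GW cycles of these zero loci are tautological in Chow for ambient insertions, and in cohomology for all insertions. Examples include general quiver Grassmannians, varieties of linear spaces on intersections of quadrics, and many Calabi–Yau threefolds. The proof rests on a way to iterate double point degenerations in Chow without Chow–Künneth decompositions.

## Introduction

### 0.1. Gromov–Witten cycles

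Let $X$ be a smooth complex projective variety, and let $\pi\colon\overline M_{g,n}(X,\beta)\to\overline M_{g,n}$ be the forgetful map. An insertion $\alpha$, in the Chow ring or cohomology of $X^n$, defines the *GW cycle*
$$\pi_*\big(\mathrm{ev}^*\alpha\cap[\overline M_{g,n}(X,\beta)]^{\rm vir}\big).$$
We ask when it lies in the tautological ring $R^*(\overline M_{g,n})$, or in its image $RH^*(\overline M_{g,n})$ in cohomology.

### 0.2. Conjectures and earlier work

Levine and Pandharipande [LP] conjectured that this always happens in cohomology. Pandharipande [Pa] raised the question in Chow, where some hypothesis on $X$ is needed. Localization settles both questions for toric varieties and homogeneous spaces [GP]. The cohomological statement is also known for curves [Ja] and for complete intersections in projective space [ABPZ].

The closest earlier work is that of Maulik and Ranganathan [MR, Theorem A and Corollary D]. By logarithmic methods, they treat complete intersections in products of projective spaces and certain toric complete intersections. They ask whether subvarieties of Grassmannians cut out by tautological bundles can be reached by degeneration.

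### 0.3. Results

Let $\mathbb P=\prod_a\mathrm{Gr}(s_a,V_a)$, with universal subbundles $S_a$ and quotient bundles $Q_a$. Call a bundle on $\mathbb P$ *linear* if it has the form
$$L,\qquad S_a^\vee\otimes L,\qquad\text{or}\qquad Q_a\otimes L,$$
with $L$ a nef line bundle, possibly trivial. Call a bundle *quadratic* if it is a direct sum of bundles of the forms
$$A\otimes A',\qquad \mathrm{Sym}^2A,\qquad \Lambda^2A\qquad\qquad(A,A'\text{ linear}).$$

**Theorem A.** *Let $X\subset\mathbb P$ be the zero locus of a section of a quadratic bundle, and suppose that $X$ is smooth of the expected dimension. For all stable $(g,n)$ and all $\beta\in H_2(\mathbb P;\mathbb Z)$, the GW cycles of $X$ with insertions from $\mathrm{CH}^*(\mathbb P^n)$ lie in $R^*(\overline M_{g,n})$.*

Here $\mathbb P^n$ is the $n$-fold product of $\mathbb P$, and we sum over the curve classes of $X$ that map to $\beta$. Sums of line bundles on products of projective spaces give the first assertion of [MR, Theorem A]. Bundles of higher rank give, among others:

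- the Grassmannians of subrepresentations of a general representation of any quiver, loops and cycles allowed;
- the varieties of subspaces isotropic for any number of general symmetric and skew forms;
- the loci in these varieties where general sections of any number of bundles $S_a^\vee\otimes L$ and $Q_a\otimes L$ vanish.

Since $R_0(\overline M_g)\cong\mathbb Q$ by [GV1], we obtain the following.

**Corollary B.** *If $X$ is a Calabi–Yau threefold as in Theorem A and $g\ge2$, then $\pi_*[\overline M_g(X,\beta)]^{\rm vir}\in \mathrm{CH}_0(\overline M_g)$ is a multiple of the class of a $0$-stratum.*

For instance, this applies to the following threefolds from [IIM]:

- $(\Lambda^2S^\vee)^{\oplus4}$ on $\mathrm{Gr}(3,8)$;
- $(\mathrm{Sym}^2S^\vee)^{\oplus2}\oplus\mathcal O(1)$ on $\mathrm{Gr}(2,7)$;
- $Q(1)\oplus\mathcal O(1)$ on $\mathrm{Gr}(2,6)$.

In cohomology the insertions are unrestricted.

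**Theorem C.** *Let $X$ be as in Theorem A. For every $\beta\in H_2(X;\mathbb Z)/\mathrm{torsion}$ and every insertion in $H^*(X^n)$, the GW cycle lies in $RH^*(\overline M_{g,n})$.*

### 0.4. Methods

Double point degenerations are hard to use in Chow, because the diagonal of the double locus need not decompose. We get around this by working over the fields
$$K_0=\mathbb C,\qquad K_q=K_{q-1}(t_q).$$
We ask only that the GW correspondences become tautological after specializing $t_q,\dots,t_1$ to zero, in that order. Varieties with this property are called *limit-tautological* (Definition 1.5).

**Theorem D.** *The following hold for smooth projective varieties over the fields $K_q$.*

1. *A variety with a $\mathbb G_m$-action is limit-tautological if its fixed locus is.*
2. *The projectivization of a nonzero vector bundle is limit-tautological if and only if the base is.*
3. *If $Z\subset X$ is limit-tautological, smooth and nowhere dense, then $\mathrm{Bl}_ZX$ is limit-tautological if and only if $X$ is.*
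4. *Let $X_1\cup_DX_2$ be the fiber at $t_q=0$ of a projective double point degeneration. If $X_1$, $X_2$ and $D$ are limit-tautological, so is the generic fiber.*

Parts (2) and (3) adapt the master space argument of Fan [Fan]. Part (4) combines the rubber calculus and triangular inversion of Maulik and Pandharipande [MP] with an idea from [MR]: vanishing cohomology is visible on a semistable model of the fiber power.

The geometric task is then to reduce $X$ to points by these four moves, with all the pieces specializing along one sequence of parameters. We do this by a form of Schubert calculus in which each degeneration has two smooth components. Its precedents are Vakil's Littlewood–Richardson rule [Va], the degeneration of the diagonal in [BL], and Lusztig's geometric form of the Serre relations [Lu]. We use no logarithmic GW theory.

### 0.5. Further questions

One would like Theorem A for every globally generated homogeneous bundle. We do not prove this. For example, $\mathrm{Sym}^3S^\vee$ and $(\Lambda^2S^\vee)(1)$ are not covered in general. We also do not address the toric statements and questions of [MR].

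### 0.6. Roadmap and conventions

Section 1 defines limit-tautological varieties, and Sections 2 and 3 prove Theorem D. Sections 4 and 5 construct the degenerations. Section 6 deduces Theorems A and C.

Chow groups and cohomology have rational coefficients. A *field* is one of the $K_q$, and an *extension* is an inclusion $K_q\subset K_{q'}$. A *variety* is a smooth projective scheme over a field, possibly empty or disconnected. The empty scheme has every dimension. Projective bundles parametrize lines.

The algebraic closure of $K_q$ is isomorphic to $\mathbb C$, and base change to it is injective on Chow groups. Identities among virtual classes proved over $\mathbb C$ therefore hold over $K_q$.

## 1. Tautological classes in the limit

### 1.1. The rings $T$

Let $\mathsf M$ denote a finite product of spaces $\overline M_{g,n}$, with unstable factors interpreted as points. Let $R(\mathsf M)$ be the span of exterior products of tautological classes.

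Let $W$ be a variety over $K_q$, with $q>0$. A *model* of $W$ is a smooth $K_{q-1}$-scheme $\mathcal W$, projective and flat over a neighborhood of $0$ in the $t_q$-line. Its generic fiber must be $W$, and its reduced special fiber $\bigcup W_j$ must have simple normal crossings.

Models exist by resolution of singularities. Given a morphism $W\to W'$ and models of both, resolving the closure of the graph gives a model of $W$ that maps to both.

**Definition 1.1.** We define $T(W,\mathsf M)\subset\mathrm{CH}^*(W\times\mathsf M)$ by induction on $q$.

- For $q=0$, it is spanned by the classes $\gamma\times\rho$ with $\gamma\in \mathrm{CH}^*(W)$ and $\rho\in R(\mathsf M)$.
- For $q>0$, a class belongs to it if, for some model $\mathcal W$, it has an extension $\tilde\alpha\in\mathrm{CH}^*(\mathcal W\times\mathsf M)$ with $\tilde\alpha|_{W_j}\in T(W_j,\mathsf M)$ for all $j$.

We write $T$ when the spaces are clear.

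**Lemma 1.2.** *$T(W,\mathsf M)$ is a subring containing the pullbacks of $\mathrm{CH}^*(W)$ and $R(\mathsf M)$. These subrings are preserved by:*

1. *pullback and pushforward along morphisms $W\to W'$;*
2. *pullback along projections $\mathsf M\times\mathsf M'\to\mathsf M$;*
3. *pushforward along gluing and forgetful maps.*

*Proof.* The case $q=0$ is clear, and we induct on $q$. Classes from $W$ extend to any model, and classes from $R(\mathsf M)$ extend as constants. The operations in (2) and (3) commute with restriction to $W_j$.

Extend $f\colon W\to W'$ to a morphism of models. Each $W_j$ maps into some $W_i'$, so pullback preserves $T$. In particular, we may pass to a dominating model. Any two classes can thus be treated on one model, which shows that $T$ is a ring.

For pushforward, write $f^*W_i'=\sum_jm_jW_j$ as Cartier divisors. Then
$$(f_*\tilde\alpha)|_{W_i'}=\sum_jm_j\,(f|_{W_j})_*(\tilde\alpha|_{W_j}),$$
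and this lies in $T$ by induction. ∎

Consequently, classes in $T$ can be glued along any graph, with arbitrary correspondences on the edges, and the result lies in $T$. We use this without comment.

### 1.2. Returning to the complex numbers

**Lemma 1.3.** *If the base change to $K_q$ of $\alpha\in\mathrm{CH}^*(\mathsf M_{\mathbb C})$ lies in $T(\operatorname{Spec}K_q,\mathsf M)$, then $\alpha\in R(\mathsf M)$.*

*Proof.* A model of a point is an open subset of the line. Any extension of $\alpha$ differs from the constant extension by classes supported on fibers, and these restrict to zero at $t_q=0$. Hence the base change of $\alpha$ to $K_{q-1}$ lies in $T$. Now induct. ∎

**Lemma 1.4.** *Let $\alpha\in T(W,\mathsf M)$. Spread $W$ and $\alpha$ out to a smooth projective family over a dense open $U\subset\mathbb A^q_{\mathbb C}$. For $u\in U(\mathbb C)$, the class of $\alpha_u$ lies in $H^*(W_u)\otimes RH^*(\mathsf M)$.*

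*Proof.* The assertion is independent of $u$. Spread out the model and the extension in Definition 1.1, and give $t_1,\dots,t_{q-1}$ general complex values.

Let $\phi$ be a linear functional on $H^*(\mathsf M)$ that kills $RH^*(\mathsf M)$, and put $\gamma=(1\otimes\phi)[\tilde\alpha]\in H^*(\mathcal W)$. By induction, $\gamma$ vanishes on every $W_j$. Since $\mathcal W$ is smooth, the restrictions to $\bigcup W_j$ and to $\bigsqcup W_j$ have the same kernel [De, 8.2.7]. So $\gamma$ vanishes on the special fiber, and hence on nearby fibers. ∎

### 1.3. Gromov–Witten correspondences

For a variety $X$ and $\beta\in\mathrm{Hom}(\operatorname{Pic}X,\mathbb Z)$, set
$$\Omega^X_{g,n,\beta}=(\mathrm{ev}\times\pi)_*[\overline M_{g,n}(X,\beta)]^{\rm vir}\in\mathrm{CH}^*(X^n\times\overline M_{g,n}).$$

**Definition 1.5.** The variety $X$ is *limit-tautological* if every $\Omega^X_{g,n,\beta}$ lies in $T$. From now on we shorten this to *tautological*.

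The condition is automatic for unstable $(g,n)$. It is also automatic for $\beta=0$, where the virtual class is $e(\mathbb E^\vee\otimes T_X)$. In particular, a point is tautological.

Degrees of curve classes are taken with respect to a chosen ample class.

**Lemma 1.6.** *Suppose that $\Omega^X_{g',n',\beta'}\in T$ whenever $g'\le g$ and $\deg\beta'\le\deg\beta$. Cap $[\overline M_{g,n}(X,\beta)]^{\rm vir}$ with a polynomial in the cotangent classes $\psi_i$ and the Chern characters of complexes $R\Gamma(C,f^*N)$, where the $N$ are vector bundles on $X$. Then the pushforward to $X^n\times\overline M_{g,n}$ lies in $T$.*

*Proof.* Grothendieck–Riemann–Roch expresses the Chern characters through cotangent classes, evaluation classes, and pushforwards along forgetful and gluing maps [CG]. Products of such terms have the same form [Bae]. By the splitting axiom, we are reduced to monomials in the $\psi_i$.

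The class $\psi_i$ differs from the pullback of $\psi_i$ on $\overline M_{g,n}$ by a virtual divisor [KM]. On this divisor, the $i$-th marking lies on a two-pointed rational tail of positive degree. The tail contributes a correspondence on $X\times X$. Induction on the degree of the monomial finishes the proof. ∎

## 2. Torus actions, projective bundles, and blowups

### 2.1. The shape of the localization formula

Let $\mathbb G_m$ act on $W$, with fixed locus $F$ and equivariant parameter $z$. Let $Y$ be a variety with the trivial action, and let $\Gamma\in\mathrm{CH}^*_{\mathbb G_m}(W\times Y)$. Take $(g,n)$ stable. Applying $\Gamma$ at each marking to the equivariant GW correspondence of $W$ gives
$$\Omega^\Gamma_{g,n,\beta}\in\mathrm{CH}^*(Y^n\times\overline M_{g,n})[z].$$

Virtual localization [GP] writes this class as a sum over graphs; see [MM] for general $\mathbb G_m$-actions. The domain of a fixed stable map has two kinds of pieces.

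- A *vertex* is a maximal connected subcurve mapping to $F$. It contributes a virtual class of stable maps to $F$, divided by $e(R\Gamma(C,f^*N_{F/W}))$, with cotangent classes from the smoothing of nodes.
- The remaining pieces are *chains* of covers of orbit closures. They are contracted in $\overline M_{g,n}$, so they contribute only classes on $F$ or $F\times F$.

A node joining a vertex to a chain has a smoothing parameter of nonzero weight. The decomposition is therefore locally constant on the fixed locus. Lemmas 1.2 and 1.6 now give:

> $(\ast)$ If the hypothesis of Lemma 1.6 holds at every vertex of a graph, then the contribution of that graph is a Laurent polynomial in $z$ with coefficients in $T$.

*Proof of Theorem D(1).* Take $Y=W$, let $\Gamma$ be any equivariant lift of the class of the diagonal, and extract the coefficient of $z^0$. ∎

### 2.2. Recovering a fixed component

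**Lemma 2.1.** *Let $\varphi\colon X\to Z$ be a morphism of varieties, with $X$ connected. Suppose that $\Omega^X_{g,n,\beta}\in T$ whenever $\varphi_*\beta=0$. Suppose also that for every $c\geq 0$ there is a variety $W$ with a $\mathbb G_m$-action such that:*

1. *the fixed locus is $X\sqcup X'$, with $X'$ tautological;*
2. *the map $\operatorname{Pic}W\to\operatorname{Pic}X$ is surjective;*
3. *an invariant neighborhood of $X$ is a nonzero vector bundle $N$ on $X$, with weight $1$ or $-1$;*
4. *$c_1(N)\cdot\beta\ge c\operatorname{rk}N$ for every effective $\beta$ with $\varphi_*\beta\neq0$.*

*Then $X$ is tautological.*

*Proof.* Induct on $g$. For fixed $g$, choose $W$ with $c=g$, and induct on the degree of $\beta$ for an ample class on $W$. We may assume that $\varphi_*\beta\ne0$, so that
$$\chi:=c_1(N)\cdot\beta+(1-g)\operatorname{rk}N>0.$$

Let $\Gamma\subset W\times X$ be the closure of the graph of the projection $N\to X$. It restricts to the diagonal on $X\times X$. By (2), the maps with image in $X$ contribute
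$$\pm z^{-\chi}\big(\Omega^X_{g,n,\beta}+O(z^{-1})\big)$$
to $\Omega^\Gamma_{g,n,\beta}$.

Any other graph with a vertex in $X$ contains a chain. Its vertices therefore have smaller degree and genus at most $g$, and $(\ast)$ applies. Since $\Omega^\Gamma_{g,n,\beta}$ is a polynomial in $z$, its coefficient of $z^{-\chi}$ is zero. Hence $\Omega^X_{g,n,\beta}\in T$. ∎

*Proof of Theorem D(2).* Let $E$ be a bundle of rank $k$ on a connected variety $Z$. For a line bundle $M$ on $Z$, put $W=\mathbb P(E\otimes M\oplus\mathcal O)$. Its fixed components are $Z$ and $\mathbb P(E)$, with normal bundles $E\otimes M$ and $\mathcal O(1)\otimes M^{-1}$.

If $\mathbb P(E)$ is tautological, apply Lemma 2.1 to the identity of $Z$, with $M$ sufficiently ample.

If $Z$ is tautological, apply it to $\mathbb P(E)\to Z$, with $M^{-1}$ sufficiently ample. We must check the fiber classes. For these, $\Omega^{\mathbb P(E)}$ is induced from the $GL_k$-equivariant correspondence of $\mathbb P(\mathbb C^k)$, multiplied by $e(\mathbb E^\vee\otimes T_Z)$. That correspondence lies in
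$$\mathrm{CH}^*_{GL_k}\big(\mathbb P(\mathbb C^k)^n\big)\otimes\mathrm{CH}^*(\overline M_{g,n}).$$
By torus localization, its image modulo $R^*(\overline M_{g,n})$ is torsion over $\mathrm{CH}^*_{GL_k}(\mathrm{pt})$. The first tensor factor is a free module, so this image vanishes. ∎

By iteration, Theorem D(2) also holds for bundles of complete flags.

*Proof of Theorem D(3).* Let $W$ be the blowup of $\mathbb P_X(M\oplus\mathcal O)$ along the copy of $Z$ in the section with normal bundle $M$. Let $E$ be the exceptional divisor of $\mathrm{Bl}_ZX$. The fixed locus of $W$ consists of:

- $X$, with normal bundle $M^{-1}$;
- $\mathrm{Bl}_ZX$, with normal bundle $M(-E)$;
- $Z$.

Taking $M^{-1}$ sufficiently ample in Lemma 2.1 recovers $X$ from the other two.

Taking $M$ sufficiently ample recovers $\mathrm{Bl}_ZX$, once we check the nonzero classes contracted in $X$. Maps in such a class land in the fibers of $E\to Z$. Their virtual class is that of $E$, multiplied by $e(H^1(C,f^*\mathcal O(-1)))$. This gives a class in $T$, by Theorem D(2) and Lemma 1.6. ∎

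## 3. Double point degenerations

### 3.1. Background on relative maps

For a line bundle $N$ on $D$, let $P=\mathbb P(N\oplus\mathcal O)$, with sections $D_0$ and $D_\infty$. We write $\Psi$ for the cotangent class of the expanded target at a relative divisor. We use the following known identities of cycles. Domains may be disconnected.

**(F1) Splitting** [Li, Ka]. A node of the expanded target defines a virtual boundary divisor. On it, the virtual class restricts to a multiple of the product of the virtual classes of the two sides, pulled back along the diagonal. Its normal class is $-\Psi-\Psi'$. In a double point degeneration, the special fiber is a sum of such divisors.

**(F2) Products** [AF2]. For a rigid relative target, the pushforward of the virtual class is the product of the classes of the connected components of the domain.

**(F3) Rigidification** [MP, §1.5]. On a rubber space with an interior marking $p$, the virtual class is the pushforward of $\mathrm{ev}_p^*[D_0]\cap[\overline M(P/D_0\cup D_\infty)]^{\rm vir}$.

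**(F4) Cotangent relations** [MP, §1.5; Ka]. For a rigid target, $\Psi$ is a combination of boundary divisors. On a rubber space with an interior marking $p$, each of $\Psi_0,\Psi_\infty$ is a combination of boundary divisors and $\mathrm{ev}_p^*c_1(N)$. The same holds for their pullbacks from the space without $p$.

**(F5) The double ramification formula** [JPPZ]. The pushforward of a connected rubber class to $\overline M_{g,n}(D,\beta)$ is a sum, over graphs, of glued virtual classes of $D$. These are decorated with cotangent classes, evaluation classes, and their pushforwards along forgetful maps.

### 3.2. Rubber and caps

**Lemma 3.1.** *Let $D$ be tautological, and let $\mathsf R$ be a space of rubber maps over $D$. The pushforward of $\Psi_0^a\Psi_\infty^b\cap[\mathsf R]^{\rm vir}$, by the evaluations and the moduli maps of the connected components of the domain, lies in $T$.*

*Proof.* Call a connected component of the domain *trivial* if it has genus $0$, has fiber class, and carries only two markings, both relative. If $\mathsf R$ is nonempty, some component is nontrivial. We may pull back to the space with an extra interior marking $p$ on that component. Indeed, the divisor equation or the dilaton equation recovers the original class.

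Suppose first that $a=b=0$. Apply (F3) and then (F2). The component containing $p$ contributes a connected rubber class, which lies in $T$ by (F5) and Lemma 1.6. A trivial component contributes a multiple of the diagonal of $D$.

Any other component contributes zero. To see this, localize on $(P,D_0\cup D_\infty)$. A fixed map of nontrivial type has an expanded target. Its virtual normal bundle consists only of the smoothings of the target nodes adjacent to the rigid component [GV2]. All contributions thus involve only negative powers of $z$.

In general, (F4) writes the pullback of $\Psi_0^a\Psi_\infty^b$ as a polynomial of degree $a+b$ in boundary divisors and $\mathrm{ev}_p^*c_1(N)$. By (F1), a product of $j\geq1$ boundary divisors gives glued rubber classes with at most $j-1$ factors $\Psi$. Induct on $a+b$. ∎

**Lemma 3.2.** *Let $D$ be tautological. Consider connected relative maps to $(P,D_\infty)$. Constrain some interior markings to $D_0$, and insert powers of $\psi$ at those markings. Evaluating all markings in $D$ gives a class in $T$.*

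*Proof.* Relative localization [GV2] expresses the class through twisted descendant classes of $D_0\cong D$, covers of fibers, and rubber classes with powers of $\Psi$. The constrained markings do not lie on the rubber. Apply Lemmas 1.6 and 3.1, and take the coefficient of $z^0$. ∎

### 3.3. Relative classes from absolute classes

**Proposition 3.3.** *Let $D\subset X$ be a smooth divisor, with $X$ and $D$ tautological. Then the virtual classes of relative maps to $(X,D)$, with $n$ interior and $\ell$ relative markings, push forward into $T(X^n\times D^\ell,\mathsf M)$.*

*Proof.* By (F2), we may assume that the domain is connected. Let $\mu=(\mu_1,\dots,\mu_\ell)$ be positive integers with $|\mu|\le D\cdot\beta$. Write $\Omega(\mu)$ for the relative class with contact orders $(\mu,1,\dots,1)$, in which the additional contact points are forgotten. We show that $\Omega(\mu)\in T$ by lexicographic induction on $(g,\deg\beta,n,|\mu|)$.

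On $\overline M_{g,n+\ell}(X,\beta)$, constrain the last $\ell$ markings to $D$ and insert $\prod_j\psi_{n+j}^{\mu_j-1}$. The resulting class on $X^n\times D^\ell\times\overline M_{g,n+\ell}$ lies in $T$ by Lemma 1.6.

Compute this class by degeneration to the normal cone of $D$, sending the constrained markings to $D_0\subset P$. The vertices on $P$ give classes in $T$ by Lemma 3.2. By induction, a term lies in $T$ unless one vertex on $X$ carries the full genus, the full degree, and all $n$ unconstrained markings.

In a remaining term, each vertex on $P$ has genus $0$ and fiber class, and is attached by one node. Let $\nu$ be the contact order of the node, and let $J$ be the set of constrained markings on the vertex. The vertex class has dimension
$$\nu-1+|J|-\sum_{j\in J}\mu_j$$
relative to $D$, and it is pushed forward to $D\times\overline M_{0,|J|+1}$. It therefore vanishes except in the following cases:

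- $J=\varnothing$ and $\nu=1$;
- $J=\{j\}$ and $\nu\le\mu_j$;
- $|J|\ge2$ and $\nu<\sum_{j\in J}\mu_j$.

The vertex on $X$ is thus $\Omega(\mu')$, where $\mu'$ lists the orders $\nu$ with $J\neq\varnothing$. We have $|\mu'|<|\mu|$ unless every nonempty $J$ is a singleton and $\mu'=\mu$.

The latter terms give a positive multiple of $\Omega(\mu)$, because the fiber integral of $\psi^{\nu-1}\mathrm{ev}^*[0]$ equals $1/\nu!$; see [MP, §1.4]. Hence $\Omega(\mu)\in T$. ∎

### 3.4. Points on expansions

Let $X_D^{[n]}$ be the space of stable configurations of $n$ points on expansions of $(X,D)$ [KS, AF1]. It is obtained from $X^n$ by successive blowups of boundary strata. It has a boundary divisor $\Delta_I$ for each nonempty $I\subset\{1,\dots,n\}$. On $\Delta_I$, the points beyond some node of the target are exactly those in $I$. The interior markings of a relative map define a point of $X_D^{[n]}$.

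**Proposition 3.4.** *Proposition 3.3 remains true with $X_D^{[n]}$ in place of $X^n$.*

*Proof.* We first give a criterion. Let $\alpha$ be a class on a stratum $\Sigma$ of an iterated blowup of $X^n$ along strata. We suppress the factors $D^\ell\times\mathsf M$. Suppose that, for each stratum $\Sigma'\subset\Sigma$ and each monomial $b$ in the boundary divisors, the pushforward of $b\cdot\alpha|_{\Sigma'}$ to the image of $\Sigma'$ in $X^n$ lies in $T$. Then $\alpha\in T$.

To prove the criterion, induct on the number of blowups. Let $E$ be the last exceptional divisor. Over its image at the previous stage, $\Sigma$ is a projective bundle or a blowup along strata. The projective bundle and blowup formulas recover $\alpha$, by correspondences, from the pushforwards of the classes $E^j\cdot\alpha$ and $E^j\cdot\alpha|_{\Sigma\cap E}$. These pushforwards again satisfy the hypothesis, since boundary divisors pull back to sums of boundary divisors.

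Now apply the criterion to the relative class. The divisor $\Delta_I$ pulls back to the sum of those boundary divisors of (F1) whose rubber side carries exactly the interior markings $I$. Each class in the criterion is therefore glued from one relative class and several rubber classes, with powers of $\Psi$. Repeated use of (F4) and (F1) removes $\Psi$ from the relative factor. Proposition 3.3 and Lemma 3.1 finish the proof. ∎

### 3.5. Proof of Theorem D(4)

Let $\mathcal X$ be the total space and $X$ the generic fiber. The space $\mathcal X^{[n]}$ of stable configurations on expansions of $\mathcal X$ is smooth, and is projective over the base [AF1]. It is a model of $X^n$. Its special fiber is the union of the smooth divisors
$$W_I=(X_1)_D^{[I]}\times(X_2)_D^{[I^c]},\qquad I\subset\{1,\dots,n\}.$$

A curve class on $X$ defines a functional on $\operatorname{Pic}\mathcal X$. Since $\operatorname{Pic}\mathcal X\to\operatorname{Pic}X$ is surjective, this functional determines the class. Li's virtual class of maps to expansions of $\mathcal X$ thus pushes forward to an extension $\tilde\Omega$ of $\Omega^X_{g,n,\beta}$ on $\mathcal X^{[n]}\times\overline M_{g,n}$.

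The divisor $W_I$ pulls back to the sum of the divisors of those target nodes that separate $I$ from $I^c$. By (F1), the class $\tilde\Omega|_{W_I}$ is a sum of gluings of relative classes of $(X_1,D)$ and $(X_2,D)$. Their interior markings are evaluated in the two factors of $W_I$. These classes lie in $T$ by Proposition 3.4, which is what Definition 1.1 requires. ∎

Constant families show that tautological varieties remain tautological under extension of the field. We will also use the familiar pencil of [MP, ABPZ].

**Corollary 3.5.** *Let $Y$ be a variety over $K_{q-1}$, and let $a,b,c$ be sections of line bundles $L_1,L_2,L_1\otimes L_2$. Suppose that the zero loci $Z(a)$, $Z(b)$, $Z(a,b)$, $Z(a,b,c)$ are smooth of codimensions $1,1,2,3$ and are tautological. Then $Z(ab+t_qc)$ is tautological over $K_q$.*

*Proof.* Along $t_q=0$, the total space is singular only on $Z(a,b,c)$, where it has transverse ordinary double points. Blow up the Weil divisor $a=t_q=0$. This gives a double point degeneration with components $\mathrm{Bl}_{Z(a,b,c)}Z(a)$ and $Z(b)$, meeting in $Z(a,b)$. Apply Theorem D(3) and D(4). ∎

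## 4. Schubert calculus by degeneration

### 4.1. Words and admissible varieties

Let $V=\mathbb C^m$, with basis $e_1,\dots,e_m$ and dual basis $\ell_1,\dots,\ell_m$. Put $F_j=\langle e_1,\dots,e_j\rangle$, and let $B$ be the stabilizer of this flag. Let $\mathrm{Fl}(r,s;V)$ parametrize pairs $R\subset S\subset V$ of dimensions $r\le s$. We regard $\mathrm{Gr}(s,V)$ as $\mathrm{Fl}(0,s;V)$.

Let $w$ be a word with $m$ letters $\mathsf f$, $s$ letters $\mathsf s$, and $r$ letters $\mathsf r$. The *word variety* $Y_w$ parametrizes sequences of triples $R\subset S\subset F$. A sequence starts at $(0,0,0)$ and follows $w$ from left to right:

- $\mathsf f$ replaces $F=F_j$ by $F_{j+1}$;
- $\mathsf s$ enlarges $S$ by one dimension inside $F$;
- $\mathsf r$ enlarges $R$ by one dimension inside $S$.

Thus $Y_w$ is empty or a tower of projective bundles. The last triple defines a $B$-equivariant map $Y_w\to\mathrm{Fl}(r,s;V)$.

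A word is *normal* if it is a concatenation of the blocks $\mathsf f$, $\mathsf{fs}$ and $\mathsf{fsr}$. Normal words index the Schubert cells, and each cell is an open subset of its word variety.

Let $N$ be an equidimensional variety with a morphism to a product $G$ of such flag varieties. We call the components of the morphism the *legs* of $N$. For a tuple $w$ of words, one for each leg, write $N(w)=Y_w\times_GN$.

Call $N$ *transverse* if it is transverse to all Schubert cells of $G$. In that case the action map from $(\prod B)\times N$ to $G$ is smooth. It follows that $Y\times_GN$ is smooth of the expected dimension for every smooth $Y$ with an equivariant map to $G$. Conversely, $N$ is transverse if every $N(w)$ is smooth of the expected dimension.

**Definition 4.1.** The variety $N$ is *admissible* if it is transverse and every $N(w)$ is tautological.

With no legs, admissible means tautological. The statements of this section concern one leg. They remain true when other legs are present, as one sees by first taking fiber products with word varieties on those legs.

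### 4.2. Reduction to normal words

**Lemma 4.2.** *If $N$ is transverse and $N(w)$ is tautological for all normal $w$, then $N$ is admissible.*

*Proof.* Exchanging adjacent letters $\mathsf f$ and $\mathsf r$ does not change $Y_w$. At a repeated letter $\mathsf{ss}$ or $\mathsf{rr}$, forgetting the intermediate subspace makes $Y_w$ a $\mathbb P^1$-bundle over a variety $\overline Y_w$. With any fixed prefix and suffix, we have
$$Y_{\mathsf{sfs}}=\mathrm{Bl}_{\overline Y_{\mathsf{ssf}}}\overline Y_{\mathsf{fss}},\qquad
Y_{\mathsf{rsr}}=\mathrm{Bl}_{\overline Y_{\mathsf{rrs}}}\overline Y_{\mathsf{srr}},\qquad
Y_{\mathsf{srs}}=\mathrm{Bl}_{\overline Y_{\mathsf{rss}}}\overline Y_{\mathsf{ssr}}.$$
Fiberwise, the first two blow up a Grassmannian of planes along the planes contained in a hyperplane. The third blows up a projective space along a subspace of codimension two.

By transversality, these relations persist after taking fiber products with $N$. By Theorem D, we may therefore replace:

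- $\mathsf{fss}$ by the two words $\mathsf{sfs}$ and $\mathsf{ssf}$;
- $\mathsf{srr}$ by the two words $\mathsf{rsr}$ and $\mathsf{rrs}$;
- $\mathsf{srs}$ by the two words $\mathsf{ssr}$ and $\mathsf{rss}$.

Write $w=w'w''$ with $w''$ normal, possibly empty. We induct on the number of letters $\mathsf f$ in $w'$. If there are none, then $w'$ is the empty word or $Y_w=\varnothing$. Otherwise write $w'=u\,\mathsf f\,x$ with no $\mathsf f$ in $x$, and induct on the length of $x$.

If $x$ is empty, $\mathsf s$, or $\mathsf{sr}$, move the block $\mathsf fx$ into $w''$. If $x$ begins with $\mathsf r$, commute that letter past $\mathsf f$. If $x$ begins with $\mathsf{ss}$, the first replacement shortens $x$. In the remaining cases $x$ begins with $\mathsf{srr}$ or $\mathsf{srs}$, and the other two replacements reduce to the two preceding cases. ∎

For a word $v$, let $N_v$ parametrize a point of $N$ together with a sequence of triples that follows $v$ and ends at the image of the point. The initial pair of the sequence is unconstrained, and we take it as the leg of $N_v$. Then
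$$N_v(u)=N(uv).$$
For example, $N_{\mathsf f}$ is the locus $S\subset F_{m-1}$, with its leg in $F_{m-1}$.

**Lemma 4.3.** *The following operations preserve admissibility:*

1. *passing from $N$ to $N_v$;*
2. *pulling back along a projection from $\mathrm{Fl}(r,s;V)$ to $\mathrm{Gr}(r,V)$ or $\mathrm{Gr}(s,V)$, or composing with such a projection;*
3. *restricting a leg in $\mathrm{Gr}(s,V)$ to $\{S\supset F_1\}=\mathrm{Gr}(s-1,V/F_1)$.*

*Proof.* In each case the new variety is a fiber product of $N$ with a smooth $B$-variety, so it is smooth. Part (1) follows from $N_v(u)=N(uv)$. For (3), use the words beginning with $\mathsf{fs}$.

For (2), note that
$$\mathrm{Fl}(0,s;V)\cong\mathrm{Fl}(s,s;V)\cong\mathrm{Fl}(s,m;V).$$
The normal words for these three spaces use the pairs of blocks $(\mathsf f,\mathsf{fs})$, $(\mathsf f,\mathsf{fsr})$ and $(\mathsf{fs},\mathsf{fsr})$ respectively, and they give the same varieties. By Lemma 4.2, the three notions of admissibility agree.

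If $w$ is a word for $\mathrm{Fl}(r,s;V)$, appending $\mathsf r^{s-r}$ or $\mathsf s^{m-s}$ gives a flag bundle over $Y_w$. This proves the claim for pullbacks.

If $w$ is a word for $\mathrm{Gr}(s,V)$, append $\mathsf r^r$. If it is a word for $\mathrm{Gr}(r,V)$, replace each $\mathsf s$ by $\mathsf{sr}$ and append $\mathsf s^{s-r}$. In both cases we get a flag bundle over $Y_w\times_{\mathrm{Gr}}\mathrm{Fl}$. This proves the claim for compositions. ∎

### 4.3. Imposing one equation

A vector is *generic over $K$* if it defines the generic point of the corresponding projective space over $K$. If a space of sections generates a vector bundle on a variety over $K$, the zero locus of a generic section is smooth of the expected codimension, by Bertini's theorem. Applying this to $N$ and to each $N(w)$ shows that such zero loci preserve transversality.

It is important below that the equation does not depend on $N$. This is what allows all the pieces to degenerate together.

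**Proposition 4.4.** *Given $K$ and $m\geq1$, there is a linear form $\lambda$ on $V$, defined over an extension and generic over $K$, with the following property. For all $r,s$ and every admissible $N\to\mathrm{Fl}(r,s;V)$ over $K$, the locus $N^\lambda=\{\lambda|_R=0\}$ is admissible.*

*Proof.* Induct on $m$, starting from the zero form when $m=0$. Let $\lambda'$ be the form for $F_{m-1}$, extended by $\lambda'(e_m)=0$. Adjoin a new parameter $t$ and put
$$\lambda=\ell_m+t\lambda'.$$
This form is generic, so $N^\lambda$ is transverse. By Lemma 4.2, it suffices to treat normal words $w$.

If $w=uv$ with last block $v=\mathsf f$ or $v=\mathsf{fs}$, then $R\subset F_{m-1}$. So $N^\lambda(w)=(N_v)^{\lambda'}(u)$, which is tautological by induction.

Suppose that $w=u\,\mathsf{fsr}$, and let $R'\subset S'\subset F_{m-1}$ be the triple reached after $u$. On $R'$, the equation reads $\lambda'|_{R'}=0$. It cuts out the smooth variety $Y=(N_{\mathsf{fsr}})^{\lambda'}(u)$. On $Y$ we have three maps of line bundles,
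$$a\colon S/S'\to V/F_{m-1},\qquad b\colon R/R'\to S/S',\qquad c=\lambda'\colon R/R'\to\mathcal O.$$
The remaining equation is $ab+tc=0$.

The section $a$ vanishes where $S\subset F_{m-1}$, and $b$ vanishes where $R\subset S'$. Hence
$$Z(a)=(N_{\mathsf{srf}})^{\lambda'}(u),\qquad Z(b)=(N_{\mathsf{frs}})^{\lambda'}(u),$$
$$Z(a,b)=(N_{\mathsf{rsf}})^{\lambda'}(u),\qquad Z(a,b,c)=(N_{\mathsf f})^{\lambda'}(u\,\mathsf{rs}).$$
By induction, all four are smooth of the expected dimension and tautological. Corollary 3.5 applies. ∎

**Proposition 4.5.** *Given $K$ and $s\le m$, there is $\sigma\in\Lambda^sV^\vee$, defined over an extension and generic over $K$, with the following property. For every admissible $N\to\mathrm{Gr}(s,V)$ over $K$, the locus $N^\sigma=\{\sigma|_{\det S}=0\}$ is admissible.*

*Proof.* If $s=0$ or $s=m$, take a nonzero constant; then $N^\sigma$ is empty. Otherwise induct on $m$. Choose $\sigma''\in\Lambda^sF_{m-1}^\vee$ for the field $K$. Then choose $\sigma'\in\Lambda^{s-1}F_{m-1}^\vee$ for the field of definition of $\sigma''$. Adjoin a new parameter $t$ and put
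$$\sigma=\sigma'\wedge\ell_m+t\sigma''.$$
This is generic over $K$, so again it suffices to treat normal words.

We have $N^\sigma(u\mathsf f)=(N_{\mathsf f})^{\sigma''}(u)$. On $N(u\,\mathsf{fs})$ the equation is $ab+tc=0$, where $a$ is as in the previous proof, $b=\sigma'|_{\det S'}$, and $c=\sigma''|_{\det S}$. The four loci are
$$Z(a)=N(u\,\mathsf{sf}),\qquad Z(b)=(N_{\mathsf{fs}})^{\sigma'}(u),$$
$$Z(a,b)=(N_{\mathsf{sf}})^{\sigma'}(u),\qquad Z(a,b,c)=\big(((N_{\mathsf f})^{\sigma''})_{\mathsf s}\big)^{\sigma'}(u).$$
Induction and Corollary 3.5 finish the proof. ∎

## 5. Operations on legs

In the statements of this section, all legs map to Grassmannians. We identify a leg with a subbundle $S\subset V\otimes\mathcal O_N$.

### 5.1. Duplication

**Proposition 5.1.** *Given $K$ and $m$, there is $\gamma\in GL(V)$, defined over an extension, with the following property. If $N$ is admissible over $K$ with a leg $S\subset V\otimes\mathcal O_N$, then $N$ remains admissible when $\gamma S$ is added as a further leg.*

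*Proof.* Choose $\lambda_1,\dots,\lambda_m$ by Proposition 4.4, each for the field of definition of the preceding ones. By genericity they form a basis of $V^\vee$. Let $\gamma$ carry $\ker\lambda_1\cap\dots\cap\ker\lambda_j$ to $F_{m-j}$ for every $j$.

The fiber product with a word variety on the new leg parametrizes chains
$$S=R_0\supset R_1\supset\dots\supset R_m=0,\qquad\lambda_j|_{R_j}=0,\tag{1}$$
of prescribed ranks, together with complete flags in the quotients $R_{j-1}/R_j$.

We build this variety in steps, starting from $N$ with the leg $(R_0\subset S)$. At step $j$, apply Lemma 4.3(1) with a power of $\mathsf r$. This replaces the leg $(R_{j-1}\subset S)$ by $(R_j\subset S)$. Then impose $\lambda_j|_{R_j}=0$ by Proposition 4.4. The result is smooth of the expected dimension and admissible for the original legs, as required. ∎

### 5.2. Contraction

**Proposition 5.2.** *Given $K$ and $m$, there is $h\in GL(V)$, defined over an extension, with the following property. Let $N$ be admissible over $K$, with two legs $S,S^\flat\subset V\otimes\mathcal O_N$ of the same rank $s$. Then the locus $\{S^\flat=hS\}$ is smooth of codimension $s(m-s)$ and is admissible for the remaining legs.*

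*Proof.* Induct on $m$. Let $h'\colon F_{m-1}\to V/F_1\cong\langle e_2,\dots,e_m\rangle$ be the isomorphism given by induction. Adjoin a new parameter $t$, and extend $h'$ by $h(e_m)=t^{-1}e_1$. The cases $s=0$ and $s=m$ are trivial, so assume that $0<s<m$.

Let $\mathcal C$ be the blowup of $\mathrm{Gr}(s,V)\times\mathbb A^1$ along $\mathrm{Gr}(s,F_{m-1})\times0$. After multiplication by $t$, the Plücker coordinates of $hS$ generate the ideal of this center. So $(S,hS)$ extends to a morphism $\mathcal C\to\mathrm{Gr}(s,V)^2$.

The special fiber of $\mathcal C$ has the two components
$$C_1=\{S\subset F_{m-1},\ S^\flat\subset F_1+h'S\},\qquad
C_2=\{S'\subset S\cap F_{m-1},\ S^\flat=F_1+h'S'\},$$
where $\dim S'=s-1$. They meet in the locus $C_{12}\subset C_2$ where $S\subset F_{m-1}$.

Each of the three fiber products with $N$ is a contraction by $h'$ of an admissible variety, obtained from $N$ by Lemma 4.3.

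- For $C_1$, restrict to $S\subset F_{m-1}$. Choose $\tilde S\supset S^\flat$ of rank $s+1$, and restrict to $\tilde S\supset F_1$. Contract $S$ with $\tilde S/F_1$.
- For $C_2$, choose $S'\subset S$, and restrict to $S'\subset F_{m-1}$ and $S^\flat\supset F_1$. Contract $S'$ with $S^\flat/F_1$.
- For $C_{12}$, restrict to $S\subset F_{m-1}$ and $S^\flat\supset F_1$, and choose $S'\subset S$. Contract $S'$ with $S^\flat/F_1$.

By induction, the three fiber products are smooth of the expected dimension and admissible for the remaining legs. In particular, $N$ is transverse to $C_1$, $C_2$ and $C_{12}$. So $\mathcal C\times_{\mathrm{Gr}^2}N$ is a double point degeneration near $t=0$, with generic fiber $\{S^\flat=hS\}$.

The same holds after taking fiber products with word varieties on the remaining legs. Apply Theorem D(4). ∎

### 5.3. Forms

**Lemma 5.3.** *Let $\Pi$ be one of the following varieties, with its evident legs:*

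1. *$\{b(S_1,S_2)=0\}\subset\mathrm{Gr}(s_1,V_1)\times\mathrm{Gr}(s_2,V_2)$, for a general complex bilinear form $b$;*
2. *$\{b(S,S)=0\}\subset\mathrm{Gr}(s,V)$, for a general complex symmetric or skew form $b$.*

*If $N$ is admissible, then so is $N\times\Pi$.*

*Proof.* By Bertini's theorem, one general form makes $\Pi$ transverse for all choices of ranks. By Theorem D(1), it suffices to reduce each $\Pi(w)$ to a finite set by repeatedly taking fixed loci of $\mathbb G_m$-actions.

In case (1), Bruhat decomposition gives bases, adapted to the two flags, in which $b$ is a partial permutation matrix. We can then choose a $\mathbb G_m$-action that preserves $b$ and the flags and has distinct weights on each $V_i$. It has finitely many fixed points on $\Pi(w)$.

In case (2), the general forms are those whose restriction to every $F_j$ has maximal rank. The variety $\Pi(w)$ parametrizes isotropic flags $S_1\subset\dots\subset S_s$ with $S_i\subset F_{j_i}$. We induct on $m$, the case $m\le1$ being clear.

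Let $\mathbb G_m$ act trivially on $F_2^\perp$, and with weights $\pm1$ on two isotropic lines spanning $F_2$. This action preserves $b$, and it preserves $F_j$ for $j\ge2$. In the skew case, take $F_1$ as one of the two lines. In the symmetric case, $\Pi(w)$ is empty if $j_1=1$. So in both cases $\mathbb G_m$ acts on $\Pi(w)$.

A fixed flag splits as $S_i=(S_i\cap F_2)\oplus(S_i\cap F_2^\perp)$, where the first summand is zero or one of the two lines. The fixed locus is thus a disjoint union of varieties of the same kind, for $F_2^\perp$ with the flag $F_j\cap F_2^\perp$. The form again has maximal rank on each member of this flag, so induction applies. ∎

**Proposition 5.4.** *Given $K$, $V_1$ and $V_2$, there is a bilinear form $b$ over an extension with the following property. Let $N$ be admissible over $K$, with legs $S_i\subset V_i\otimes\mathcal O_N$ for $i=1,2$, not necessarily distinct. Then the zero locus of $b$ on $S_1\otimes S_2$ is smooth of the expected codimension and is admissible for all the legs of $N$. The same holds for a symmetric form on $\mathrm{Sym}^2S$ and for a skew form on $\Lambda^2S$.*

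*Proof.* Duplicate the legs in question by Proposition 5.1. Take the product with $\Pi$ by Lemma 5.3. Then contract the duplicates with the legs of $\Pi$ by Proposition 5.2.

The result is the zero locus of the form of Lemma 5.3, composed with the automorphisms $h\gamma$. These automorphisms depend neither on $N$ nor on the ranks. ∎

### 5.4. New legs

**Proposition 5.5.** *Let $N$ be admissible, with a leg $S\subset V\otimes\mathcal O_N$ of rank $s$ and a leg $\xi$ of rank one. After an extension of the field, one can add a leg isomorphic to any one of*
$$(V/S)^\vee,\qquad\det S,\qquad S\otimes\xi,$$
*so that $N$ remains admissible.*

*Proof.* For $(V/S)^\vee$, take $\Pi$ in Lemma 5.3(1) with $V_1=V_2=V$ and ranks $s$ and $m-s$. Then $\Pi$ is the graph of $S\mapsto S^\perp\cong(V/S)^\vee$. Contract its first leg with a duplicate of $S$.

For $\det S$, use Proposition 4.5 repeatedly to choose a basis $\sigma_1,\sigma_2,\dots$ of $\Lambda^sV^\vee$. Use this basis as coordinates for $\det S\subset\Lambda^sV\otimes\mathcal O_N$. The word varieties of a projective space are linear subspaces. So the fiber products to be checked are the loci $\sigma_1=\dots=\sigma_j=0$, and these are admissible.

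For $S\otimes\xi$, fix $k\geq\dim N+s$. Choose bilinear forms $b_1,\dots,b_k$ by Proposition 5.4, each for the field of definition of the preceding ones. Consider the varieties of chains
$$S=R_0\supset R_1\supset\dots\supset R_k,\qquad b_j(R_j,\xi)=0,$$
of prescribed ranks, with complete flags in the quotients $R_{j-1}/R_j$. Starting from a duplicate of $S$, made before the $b_j$ are chosen, they are built by alternating Lemma 4.3(2) and Proposition 5.4. They are therefore smooth of the expected dimension and admissible for the original legs.

When $R_1,\dots,R_k$ all have rank one, the variety is empty for reasons of dimension. So $(b_1,\dots,b_k)$ embeds $S\otimes\xi$ as a subbundle of $\mathcal O_N^{\oplus k}$. When $R_k=0$, we obtain exactly the fiber products with word varieties for this new leg, as in (1). ∎

## 6. Assembling the proofs

### 6.1. A tautological member of the family

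Let $E$ be a quadratic bundle on $\mathbb P$. Let $\mathcal B\subset H^0(\mathbb P,E)$ be the open set of sections whose zero locus is smooth of the expected dimension.

**Proposition 6.1.** *For some $q$, there is a $K_q$-point of $\mathcal B$ whose zero locus $X'$ is tautological.*

*Proof.* Start with $N=\mathbb P$. Give it the legs $S_a$, together with a trivial leg of rank one. Products of word varieties are towers of projective bundles, so $N$ is admissible.

Every nef line bundle on $\mathbb P$ is a tensor product of bundles $\det S_a^\vee$. By Proposition 5.5, we can therefore add a leg isomorphic to $A^\vee$ for each linear bundle $A$ occurring in $E$.

Now use Proposition 5.4 to impose one equation for each summand of $E$. Together these equations form a section of $E$ over some field. Its zero locus $X'$ is smooth of the expected dimension and admissible.

It remains to discard the legs. For the word $\mathsf f^m\mathsf s^s$, the variety $Y_w$ is a flag bundle over the whole Grassmannian. So $X'$ is tautological by Theorem D(2). ∎

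### 6.2. Proof of Theorem A

Fix $g$, $n$, $\beta$ and an ambient insertion. The virtual class of the universal family over $\mathcal B$ defines a class in $\mathrm{CH}^*(\mathcal B\times\overline M_{g,n})$. Its restriction to any field-valued point of $\mathcal B$ is the GW cycle of the corresponding zero locus.

Since $\mathcal B$ is open in an affine space, this class is pulled back from some $\Xi\in\mathrm{CH}^*(\overline M_{g,n})$. Thus $\Xi$ is the GW cycle of $X$, and its base change to $K_q$ is the GW cycle of $X'$.

The latter lies in $T(\operatorname{Spec}K_q,\overline M_{g,n})$, by Proposition 6.1 and Lemma 1.2. Lemma 1.3 gives $\Xi\in R^*(\overline M_{g,n})$. ∎

### 6.3. Proof of Theorem C

Fix a degree $d$ for an ample class on $\mathbb P$. Apply Lemma 1.4 to the sum of the correspondences of $X'$ of degree $d$. Since $\mathcal B$ is connected, deformation invariance gives
$$\sum_{\deg\beta=d}[\Omega^X_{g,n,\beta}]\in H^*(X^n)\otimes RH^*(\overline M_{g,n})$$
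for all $n$. Here we index the sum by $H_2(X;\mathbb Z)/\mathrm{torsion}$.

Only finitely many classes $\beta$ contribute. Choose $H\in H^2(X)$ that takes distinct values on them. Insert $H$ at $j$ additional markings and forget those markings. By the divisor equation, the displayed membership continues to hold with each term weighted by $(H\cdot\beta)^j$. Inverting a Vandermonde matrix isolates each $\beta$, and pairing with the insertion proves the theorem. ∎
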